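\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{A Necessary and Sufficient Condition for\\
$L^p$ Separation of Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\quad Let $V$ be any nonnegative locally
integrable function on $\R^n$, $n\ge1$, and let $1<p<\infty$. We
characterize the potentials for which $V(-\Delta+V)^{-1}$ is bounded on
$L^p(\R^n)$. This settles the separation problem of Everitt and Giertz
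for such potentials in every dimension. The criterion is a Carleson
condition on the solutions of $-\Delta h+Vh=0$ in cubes with boundary
value $1$. It reduces to a single-scale estimate exactly when $p>n/2$. In
that range we also prove a converse of Shen's theorem: the bound is
uniform in the coupling constant only if $V$ belongs to the reverse
H\"older class $B_p$.

\medskip
\noindent{\bf 2020 MS Classification:} 35J10, \ 42B25, \ 42B37, \ 31B15

\section{Introduction}

Let $L=-\Delta+V(x)$ act on $\R^n$, $n\ge1$. Our only standing
assumption is $0\le V\in L^1_{loc}$. For $1<p<\infty$ let $D_p(L)$ be the
domain of the generator of $e^{-tL}$ in $L^p$. Following Everitt and
Giertz \cite{EG1}, one calls $L$ \emph{separated} in $L^p$ if each of the
two terms $\Delta u$ and $Vu$ lies in $L^p$ whenever $u\in D_p(L)$. The
scale invariant form of this property is the maximal inequality
\begin{equation}\label{max}
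\|\nabla^2u\|_p+\|Vu\|_p\le C\|(-\Delta+V)u\|_p,\qquad u\in D_p(L),
\end{equation}
which is equivalent to the $L^p$ boundedness of
$$T=V(-\Delta+V)^{-1}.$$
The separation problem asks which potentials have these properties. We
answer it with a condition that is both necessary and sufficient.

The operator $T$ is always bounded on $L^1$ (see \cite{KA}), but it need
not be bounded for $p>1$. A recent example of Perelmuter \cite{PE}, which
disproves a conjecture of Simon, is a radial integrable potential in
dimension $n\ge5$ for which $T$ is unbounded on $L^2$. The main positive
results are of three kinds. The first assumes
$|\nabla V|\le\gamma V^{3/2}$ with $\gamma$ small enough
(\cite{EG2}, \cite{OK}). The second assumes that $V\in B_p$, that is,
$$\Big(\frac1{|B|}\int_BV^p\,dx\Big)^{1/p}\le\frac C{|B|}\int_BV\,dx
\qquad\text{for all balls }B.$$

\begin{theorem}[\cite{SH} for $p\ge n/2$, $n\ge3$; \cite{AB} in general]
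\label{tA}
If $1<p<\infty$ and $V\in B_p$, then $T$ is bounded on $L^p$.
\end{theorem}

The third treats $V$ as a perturbation, and uses that $T$ is dominated by
$V(-\Delta)^{-1}$. For the latter operator a complete answer is known.
Below, $\ell(Q)$ is the side length of a cube $Q$, and $1/p+1/p'=1$.

\begin{theorem}[\cite{KS}, \cite{HW}; see also \cite{MV}, \cite{COV}]
\label{tB}
Let $1<p<n/2$ and $V\in L^p_{loc}$. Then $V(-\Delta)^{-1}$ is bounded on
$L^p$ if and only if, for all dyadic cubes $Q$,
$$\sum_{R\subseteq Q,\ R\text{ dyadic}}|R|
\Big(\ell(R)^{2-n}\int_RV^p\Big)^{p'}\le C\int_QV^p.$$
\end{theorem}

None of these three conditions is necessary for \eqref{max}. When $n=1$
the Green function factorizes, and the problem reduces to weighted Hardy
inequalities (see \cite{CS}). For $n\ge2$ we know of no earlier
characterization for general $V$.

Guo, Li and Peng \cite{GLP} handle the
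adjoint $T^*=(-\Delta+V)^{-1}V$ in their work on commutators. Its kernel
is $K(x,y)=\Gamma(x,y)V(y)$, where $\Gamma$ is the Green function of $L$,
and so it is as rough as $V$. Their idea is to give up pointwise
Calder\'on-Zygmund estimates and to measure the kernel by $L^p(dy)$ norms
on dyadic annuli. Local estimates for solutions of $Lu=0$ control these
norms. A summability condition over the annuli, which they call $H(p)$
and impose on $K(x,y)-K(x_0,y)$, then gives domination by maximal
functions.

They verify $H(p)$ by means of the decay of $\Gamma$ and the H\"older
continuity of solutions. Both can fail for general $V$. Our argument also
gives domination by maximal functions, but differs in two main
respects. First, we take no differences of the
kernel. Smoothness is replaced by an inequality between three consecutive
scales, valid for every $V$ (Lemma \ref{l3}). Second, we sum the local
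$L^p$ norms in the sense of Carleson, and this turns out to be weak enough
to be necessary.

For a dyadic cube $Q$, let $h_Q$ be the solution of
$$-\Delta h+Vh=0\ \text{ in }4Q,\qquad h=1\ \text{ on }\partial(4Q),$$
defined at every point by the Feynman-Kac formula \eqref{sol}. Thus
$0\le h_Q\le1$. Put
$$\omega_Q=\int_{3Q}(Vh_Q)^p\,dx,\qquad
\beta_Q=\ell(Q)^{2p-n}\omega_Q.$$

\begin{definition}
We say that $V$ satisfies $S(p)$ if $\sup_Q\beta_Q<\infty$. We say that
$V$ satisfies $C(p)$ if there is a constant $A$ such that, for all dyadic
cubes $Q$,
\begin{equation}\label{carl}
\sum_{R\subseteq Q,\ R\text{ dyadic}}|R|\big(\ell(R)^{2-n}\omega_R\big)^{p'}
\sup_{4R}h_Q^{\,p}\ \le\ A\,\omega_Q<\infty.
\end{equation}
\end{definition}

The term $R=Q$ in \eqref{carl} equals $\beta_Q^{p'-1}\omega_Q$, so $C(p)$
implies $S(p)$. Condition $S(p)$ is the size counterpart of $H(p)$; see
Remark \ref{r2}. Our main results are the following.

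\begin{theorem}\label{t1}
Let $0\le V\in L^1_{loc}(\R^n)$ and $1<p<\infty$. Then $T$ is bounded on
$L^p$ if and only if $V$ satisfies $C(p)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $0\le V\in L^1_{loc}(\R^n)$ and $1<p<\infty$.\\
(i) $V$ satisfies $S(p)$ if and only if $T$ is bounded from the Lorentz
space $L^{p,1}$ to $L^p$. In this case $T$, and $[b,T]$ for
$b\in\mathbf{BMO}$, are bounded on $L^q$ for $1<q<p$.\\
(ii) If $p>n/2$, then $T$ is bounded on $L^p$ if and only if $V$ satisfies
$S(p)$. Its norm is bounded in terms of $n$, $p$ and $\sup_Q\beta_Q$.\\
(iii) If $p\le n/2$, there is a bounded potential which satisfies $S(p)$
and for which $T$ is unbounded on $L^p$.
\end{theorem}

Part (i) extends the theorem of \cite{GLP} on $[b,T^*]$ beyond reverse
H\"older potentials. For Riesz potentials, the analogues of its other
assertions are the Fefferman-Phong inequality \cite{FE} and the trace
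theorem of Korobkov and Kristensen \cite{KK}.

\begin{corollary}\label{c1}
$L$ is separated in $L^p$ if and only if $V+1$ satisfies $C(p)$. If
$p>n/2$, this is equivalent to $\sup_{\ell(Q)\le1}\beta_Q<\infty$, where
$\beta_Q$ is computed for $V$. In particular, for $n\le3$, $L$ is
separated in $L^2$ if and only if
$$\int_{3Q}(Vh_Q)^2\,dx\le C\ell(Q)^{n-4}
\qquad\text{for all dyadic $Q$ with }\ell(Q)\le1.$$
\end{corollary}

\begin{remark}\label{r1}
These criteria involve $h_Q$ as well as $V$. No condition that is
unchanged when $V$ is multiplied by a constant can replace them. For
example, let $V=\lambda|x|^{-2}$ on $\R^3$. The solution in $B(0,r)$ with
boundary value $1$ is $(|x|/r)^a$, where $a>0$ and $a(a+1)=\lambda$.
Comparison with these functions shows that $S(2)$ holds exactly when
$a>1/2$. This gives the known threshold $\lambda>3/4$.
\end{remark}

This raises a converse question. If \eqref{max} holds for all the
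potentials $\lambda V$, $\lambda>0$, with one constant, must $V$ belong to
$B_p$? We show that the answer is yes for $p>n/2$ and no for $p\le n/2$.

In what follows $P,Q,R$ are half-open dyadic cubes. Balls, and the
concentric dilates $aQ$ with $a>1$, are closed. We write $\av fE$ for the
mean of $f$ over $E$, $M$ for the uncentered Hardy-Littlewood maximal
operator, and $M_sf=M(|f|^s)^{1/s}$. The positive constants $C,c$ may
change from line to line, and $a\sim b$ stands for $cb\le a\le Cb$.

Section 2 contains the kernel estimates, which hold for every $V$. Theorems
\ref{t1} and \ref{t2} and Corollary \ref{c1} are proved in Section 3. The
converse question is treated in Section 4.

\section{Estimates of the kernel}

All constants in the lemmas of this section depend only on $n$. We take $V$
to be Borel and finite. Let $X_t$ be Brownian motion with generator
$\Delta$, and put $e_t=\exp(-\int_0^tV(X_s)ds)$. For a closed ball or cube
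$D$, let $\tau_D$ be the first time $t\ge0$ at which $X_t\in\partial D$. For
Borel $f\ge0$ set
$$Gf(x)=\E_x\int_0^\infty e_tf(X_t)\,dt,\qquad
G_Df(x)=\E_x\int_0^{\tau_D}e_tf(X_t)\,dt\quad(x\in D).$$
By the Feynman-Kac formula, $G=\int_0^\infty e^{-tL}dt$ and $T=VG$, with
the convention $0\cdot\infty=0$. By a \emph{solution in $D$} we always mean
a function
\begin{equation}\label{sol}
u(x)=\E_x\big[e_{\tau_D}\varphi(X_{\tau_D})\big],\qquad x\in D,
\end{equation}
where $\varphi\ge0$ is a bounded Borel function on $\partial D$. For
$\varphi=1$ we denote it by $h^D$. This is the gauge of $D$ in the
terminology of \cite{CZ}, and $h_Q=h^{4Q}$.

We write $G_D^0$ for $G_D$ when $V=0$. If $D$ has diameter at most $\rho$,
comparison with the ball $B(x,\rho)$ gives
\begin{equation}\label{green}
G_D^0(x,y)\le C\int_{|x-y|}^\rho t^{1-n}dt,\qquad G_D^01\le C\rho^2,\qquad
\int_DG_D^0f\le C\rho^2\int_Df.
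\end{equation}
We first record some standard facts.

\begin{lemma}\label{l1}
Let $u$ be the solution \eqref{sol}, and let
$H(x)=\E_x\varphi(X_{\tau_D})$ be the harmonic function with the same
boundary values.\\
(a) $u$ is a solution in every ball or cube $D'\subset D$, and
$u\le h^{D'}\sup_{D'}u$ on $D'$. In particular $h^D\le h^{D'}$ on $D'$.\\
(b) $u\le H$. If $B(x,r)\subset D$, then $u(x)\le\av u{B(x,r)}$.\\
(c) $H=u+G_D^0(Vu)$ and $h^D>0$ almost everywhere in $D$.\\
(d) $G$ is symmetric, $GV\le1$, and $\int VGf\le\int f$ for $f\ge0$.
\end{lemma}

\begin{proof}
Part (a) is the strong Markov property. The inequality $u\le H$ follows
from $e_t\le1$. Applying it in the balls $B(x,t)$, $t\le r$, we get the
rest of (b). For almost every $x\in D$ we have $G_D^0V(x)<\infty$. For such
$x$, almost surely, $e_{\tau_D}>0$ and
$$1-e_{\tau_D}=\int_0^{\tau_D}V(X_t)
\exp\Big(-\int_t^{\tau_D}V(X_s)ds\Big)dt.$$
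Multiply by $\varphi(X_{\tau_D})$ and use the Markov property to obtain
(c). Finally, $G$ is symmetric by time reversal, and
$\int_0^\infty V(X_t)e_t\,dt\le1$. This gives (d).
\end{proof}

For $k\in\Z$ define
$$s_k(x)=h^{B(x,2^k)}(x),\qquad \kappa_k(x)=4^kV(x)s_k(x).$$
The next lemma shows that $\kappa_k$ represents the part of $T$ at
scale $2^k$.

\begin{lemma}\label{l2}
For $f\ge0$, $x\in\R^n$ and $\Lambda\ge1$,
\begin{align}
Gf(x)&\le C\sum_k4^ks_k(x)\av f{B(x,2^{k+2})},\label{up}\\
4^ks_k(x)&\le C\,G_{B(x,2^k)}
\big(\chi_{\{2^{k-1}<|\cdot-x|\le2^k\}}\big)(x),\label{ann}\\
\sum_k4^ks_k(x)\av f{B(x,\Lambda2^k)}&\le C\,G(Mf)(x).\label{low}
\end{align}
Moreover, for every $Q$,
\begin{equation}\label{test}
\ell(Q)^2h_Q\le C\,G\chi_{4Q}\qquad\text{on }3Q.
\end{equation}
\end{lemma}

The following inequality takes the place of kernel smoothness.

\begin{lemma}\label{l3}
Let $a_k(x)=\av{\kappa_{k-2}}{B(x,2^{k+2})}$. Then
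\begin{equation}\label{three}
s_{k+1}\le s_{k+2}+Ca_ks_k.
\end{equation}
Consequently, for every $m\in\Z$,
\begin{equation}\label{sum}
\sum_{k\le m}\kappa_k\le\frac43\kappa_m+C\sum_{k\le m}a_k\kappa_k.
\end{equation}
\end{lemma}

For general $V$ there is no uniform Harnack inequality for $L$. We use
the next lemma as a substitute. From now on
$$R'=\tfrac{17}4R,\qquad R^*=\tfrac92R.$$

\begin{lemma}\label{l4}
If $u$ is a solution in $R'$, then almost everywhere on $3R$,
$$h_R\,\sup_{4R}u\le Cu+C\,G\big(M(Vu\chi_{R'})\big).$$
\end{lemma}

\begin{remark}\label{r2}
For $n\ge3$, condition $S(p)$ is equivalent to
$$\sup_{x,\,r}\ r^{n/p'}
\Big(\int_{r<|x-y|\le2r}K(x,y)^p\,dy\Big)^{1/p}<\infty.$$
To see this, cover the annulus by boundedly many cubes $Q$ with
$\ell(Q)\sim r$ and $\operatorname{dist}(x,4Q)\ge r/2$. On each of them
$\Gamma(x,\cdot)\le Cr^{2-n}h_Q$ by Lemma \ref{l1}(a). The opposite
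implication follows from \eqref{ann} and Minkowski's inequality. We will
not use this equivalence.
\end{remark}

In the next two proofs $x$ is fixed, $D_k=B(x,2^k)$ and $\tau_k=\tau_{D_k}$.

\begin{proof}[Proof of Lemma \ref{l2}]
For \eqref{up} we may assume that $f$ is bounded. The function
$$\Psi_k(z)=\E_z\int_{\tau_{k+1}}^{\tau_{k+2}}f(X_t)\,dt$$
is harmonic inside $D_{k+1}$ and is at most $G^0_{D_{k+2}}f$. By the mean
value property and \eqref{green}, $\Psi_k\le C4^k\av f{D_{k+2}}$ on $D_k$.
Since $e_t$ is nonincreasing,
$$Gf(x)=\sum_k\E_x\int_{\tau_{k+1}}^{\tau_{k+2}}e_tf(X_t)\,dt
\le\sum_k\E_x\big[e_{\tau_k}\Psi_k(X_{\tau_k})\big],$$
and \eqref{up} follows.

For \eqref{ann} we use a cutoff argument that is familiar from the boundary
Harnack principle (see \cite{AI}). Take a smooth $\psi\ge0$ with $\psi=0$
on $D_{k-1}$, $\psi=1$ on $\partial D_k$, and $|\Delta\psi|\le C4^{-k}$. If
$V$ is bounded, It\^o's formula gives
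$$s_k(x)=\E_x\int_0^{\tau_k}e_t(\Delta\psi-V\psi)(X_t)\,dt
\le C4^{-k}G_{D_k}(\chi_{D_k\setminus D_{k-1}})(x).$$
In general, apply this to $\min(V,j)$ and let $j\to\infty$, using dominated
convergence on both sides.

On $D_k\setminus D_{k-1}$ we have $Mf\ge\av f{B(x,\Lambda2^k)}$. These
annuli are disjoint, so \eqref{ann} implies \eqref{low}. If $x\in3Q$ and
$2^k=\ell(Q)/2$, then $D_k\subset4Q$. Hence $h_Q(x)\le s_k(x)$, and
\eqref{ann} implies \eqref{test}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
The function $v=h^{D_{k+1}}-h^{D_{k+2}}$ is the solution in $D_{k+1}$ with
boundary values $1-h^{D_{k+2}}\ge0$. Let $D=\frac32D_k$. By Lemma
\ref{l1}(a) and (b),
\begin{equation}\label{diff}
s_{k+1}(x)-s_{k+2}(x)=v(x)\le s_k(x)\sup_{D_k}v\le Cs_k(x)\av vD.
\end{equation}
For almost every $z\in D$,
$$v(z)=\E_z[e_{\tau_{k+1}}-e_{\tau_{k+2}}]
=\int_0^\infty\E_z\big[V(X_t)e_t;\ \tau_{k+1}\le t<\tau_{k+2}\big]dt.$$
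Let $\Omega_t$ be the event that the path $X_{[0,t]}$ lies in the interior
of $D_{k+2}$ and has diameter at least $2^{k-1}$. For a path starting in
$D$, the condition $\tau_{k+1}\le t<\tau_{k+2}$ implies $\Omega_t$. Both
$\Omega_t$ and $e_t$ are unchanged when the path on $[0,t]$ is reversed.
Since Brownian motion is reversible with respect to Lebesgue measure,
$$\int_Dv\le\int_0^\infty\!\!\int_{\R^n}
\E_z[V(X_t)e_t;\Omega_t]\,dz\,dt
=\int_{D_{k+2}}V(y)\,\E_y\int_0^\infty e_t\chi_{\Omega_t}\,dt\,dy.$$
For a path starting at $y$, put $\sigma=\tau_{B(y,2^{k-2})}$. On $\Omega_t$
we have $\sigma\le t<\tau_{k+2}$. By the strong Markov property and
\eqref{green},
$$\E_y\int_0^\infty e_t\chi_{\Omega_t}\,dt
\le\E_y\big[e_\sigma(\tau_{k+2}-\sigma)_+\big]\le C4^ks_{k-2}(y).$$
Thus $\av vD\le Ca_k(x)$, and \eqref{diff} gives \eqref{three}.

Multiplying \eqref{three} by $4^{k+1}V$ we get
$\kappa_{k+1}\le\frac14\kappa_{k+2}+Ca_k\kappa_k$. Sum over $k\le m-2$ and
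add $\kappa_m$ to both sides:
$$\sum_{k\le m}\kappa_k\le\kappa_m+\frac14\sum_{k\le m}\kappa_k
+C\sum_{k\le m}a_k\kappa_k.$$
The left side is finite because $\kappa_k\le4^kV$, so \eqref{sum} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Let $f=Vu\chi_{R'}$ and $\ell=\ell(R)$. Let $H$ be the harmonic function in
$R'$ with the same boundary values as $u$. By Harnack's inequality for $H$
and Lemma \ref{l1},
$$c\sup_{4R}u\le H=u+G^0_{R'}f\qquad\text{a.e. on }4R.$$
Multiply by $h_R\le1$. It remains to bound $h_RG^0_{R'}f$ on $3R$. By
\eqref{green},
$$G^0_{R'}f(x)\le C\int_0^{5\sqrt n\,\ell}t\av f{B(x,t)}\,dt
\le C\sum_{2^k\le\ell/2}4^k\av f{B(x,10\sqrt n\,2^k)}.$$
For $x\in3R$ and $2^k\le\ell/2$ we have $h_R(x)\le s_k(x)$. Now apply
\eqref{low}.
\end{proof}

\section{Proof of the main results}

We begin with a maximal function estimate that holds for every potential.
It corresponds to the sharp function estimate in \cite{GLP}, and to the
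inequality of Muckenhoupt and Wheeden \cite{MW} for Riesz potentials. For
$g\ge0$ let
$$\N g(x)=\sup_{Q\ni x}\ \ell(Q)^{2-n}\int_QVh_Q\,g\,dy.$$

\begin{proposition}\label{p1}
There is a constant $C=C(n)$ such that, for all $f,g\ge0$,
$$\int g\,Tf\,dx\le C\int Mf\cdot\N g\,dx.$$
\end{proposition}

\begin{proof}
We use Carleson's lemma in the following form. If $\nu$ is a positive
measure, $\theta_R\ge0$, and $\sum_{R\subseteq Q}\theta_R\le\nu(Q)$ for all
$Q$, then
\begin{equation}\label{cl}
\sum_R\theta_R\inf_RF\le\int F\,d\nu\qquad\text{for }F\ge0.
\end{equation}
For a finite family of cubes this follows by taking the maximal ones
contained in $\{F>t\}$ and integrating in $t$. The general case follows
by monotone convergence.

Step 1. Fix an integer $j=j(n)$ with $2^j\ge3\sqrt n$, and define $k(Q)$ by
$2^{k(Q)}=2^j\ell(Q)$. For $x\in Q$ we have $4Q\subset B(x,2^{k(Q)})$, so
$s_{k(Q)}\le h_Q$ on $Q$. Therefore
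\begin{equation}\label{mu}
\mu_Q:=\int_Q\kappa_{k(Q)}\,g\le C|Q|\inf_Q\N g.
\end{equation}
By \eqref{up},
\begin{equation}\label{disc}
\int g\,Tf\le C\sum_Q\mu_Q\inf_QMf.
\end{equation}

Step 2. Put $a_R=\sup_Ra_{k(R)}$ and $\Lambda=2^{j+3}+1$. Then
$a_R|R|\le C\int_{\Lambda R}\kappa_{k(R)-2}$. The cubes $\Lambda R$ of a
given size have bounded overlap. Using \eqref{ann} and Lemma \ref{l1}(d),
we get
\begin{equation}\label{pack}
\sum_{R\subseteq Q}a_R|R|\le C\int_{\Lambda Q}\sum_{k\le k(Q)}\kappa_k
\le C\int VG\chi_{2\Lambda Q}\le C|Q|.
\end{equation}

Step 3. Multiply \eqref{sum}, with $m=k(Q)$, by $g$ and integrate over $Q$.
By \eqref{mu}, and then \eqref{pack} and \eqref{cl},
\begin{align*}
\sum_{R\subseteq Q}\mu_R&\le\frac43\mu_Q+C\sum_{R\subseteq Q}a_R\mu_R\\
&\le C\int_Q\N g+C\sum_{R\subseteq Q}a_R|R|\inf_R\N g\le C\int_Q\N g.
\end{align*}
We can therefore apply \eqref{cl} once more, with $\theta_R=\mu_R$,
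$d\nu=C\N g\,dx$ and $F=Mf$. Together with \eqref{disc} this proves the
proposition.
\end{proof}

For the rest of this section we write
\begin{equation}\label{alpha}
\alpha_R=|R|\big(\ell(R)^{2-n}\omega_R\big)^{p'}
=\beta_R^{p'-1}\omega_R=\beta_R^{p'}\ell(R)^{n-2p}.
\end{equation}
The summation by parts in the next proof is standard in the theory of trace
inequalities (see \cite{COV}). Here we combine it with Lemma \ref{l1}(a).

\begin{lemma}\label{l5}
If $V$ satisfies $C(p)$, then
$\|\N g\|_{p'}\le pA^{1/p'}\|g\|_{p'}$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a finite family of cubes. Let $c_Q\ge0$ for
$Q\in\mathcal Q$, and $c_Q=0$ otherwise. Put
$$F=\sum_Qc_Q\ell(Q)^2h_Q\chi_Q,\qquad
\|c\|=\Big(\sum_Qc_Q^p|Q|\Big)^{1/p}.$$
We claim that
\begin{equation}\label{claim}
\|VF\|_p\le pA^{1/p'}\|c\|.
\end{equation}
This suffices. Indeed, if $b_Q=\ell(Q)^{2-n}\int_QVh_Qg$, then
$\sum c_Qb_Q|Q|=\int gVF$. So \eqref{claim} and duality bound
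$(\sum b_Q^{p'}|Q|)^{1/p'}$, which is at least $\|\N g\|_{p'}$.

The function $u_Q=\sum_{P\supseteq Q}c_P\ell(P)^2h_P$ is a solution in
$4Q$. Let $m_Q=\sup_{4Q}u_Q$, so that $u_Q\le m_Qh_Q$. For nonnegative
numbers $t_i$ one has
$(\sum_it_i)^p\le p\sum_it_i(\sum_{l\le i}t_l)^{p-1}$. Hence, on $4R$,
\begin{equation}\label{parts}
u_R^p\le p\sum_{Q\supseteq R}c_Q\ell(Q)^2h_Qu_Q^{p-1}
\le p\sum_{Q\supseteq R}c_Q\ell(Q)^2m_Q^{p-1}h_Q^p.
\end{equation}
Consider the finite quantities
$$I=\sum_{Q\in\mathcal Q}c_Q\ell(Q)^2m_Q^{p-1}\omega_Q,\qquad
J=\sum_{R\in\mathcal Q}\alpha_Rm_R^p.$$
If $R$ is the smallest cube of $\mathcal Q$ containing $x$, then
$F(x)=u_R(x)$. So \eqref{parts} gives $\|VF\|_p^p\le pI$. Next, take the
supremum over $4R$ in \eqref{parts} and use \eqref{carl}:
$$J\le p\sum_Qc_Q\ell(Q)^2m_Q^{p-1}
\sum_{R\subseteq Q}\alpha_R\sup_{4R}h_Q^p\le pAI.$$
Finally, $\ell(Q)^2\omega_Q=|Q|^{1/p}\alpha_Q^{1/p'}$. By H\"older's
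inequality, $I\le\|c\|J^{1/p'}\le\|c\|(pAI)^{1/p'}$. Thus
$I\le(pA)^{p-1}\|c\|^p$, which proves \eqref{claim}.
\end{proof}

To verify \eqref{carl} we split the cubes into two classes. Fix $Q$ and
write
$$u=h_Q,\qquad \gamma_R=\sup_{4R}u,\qquad\gamma_R^*=\sup_{R^*}u
\qquad(R\subsetneq Q).$$
For these cubes $5R\subset3Q$, and $\gamma_R>0$ by Lemma \ref{l1}(c). Given
$\varepsilon>0$, we call $R\subsetneq Q$ \emph{heavy} if
$$\ell(R)^2\av{Vu}{5R}>\varepsilon\gamma_R^*,$$
and \emph{light} otherwise.

\begin{lemma}\label{l6}
(a) If $V$ satisfies $S(p)$, then
$\sum_{R\text{ heavy}}\alpha_R\gamma_R^p\le C\varepsilon^{-p}\omega_Q$,
where $C$ depends only on $n$, $p$ and $\sup_P\beta_P$.\\
(b) There is $c_0=c_0(n)>0$ such that, for all $R\subsetneq Q$,
\begin{equation}\label{harn}
u\ge c_0\gamma_R^*-G^0_{5R}(Vu)\qquad\text{a.e. on }4R.
\end{equation}
If $\varepsilon\le\varepsilon(n)$ and $R$ is light, then
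$\gamma_R\ge c_0\gamma_R^*/2$.
\end{lemma}

\begin{proof}
(a) By \eqref{alpha} and Lemma \ref{l1}(b),
$$\alpha_R\gamma_R^p\le C\ell(R)^{n-2p}\gamma_R^p
\le C\int_{R^*}\big(\ell(R)^{-2}u\big)^p.$$
If $R$ is heavy and $x\in R^*$, then
$$\ell(R)^{-2}u(x)\le\varepsilon^{-1}\av{Vu}{5R}
\le C\varepsilon^{-1}M(Vu\chi_{3Q})(x).$$
For fixed $x$, the numbers $\ell(R)^{-2}u(x)$ lie in a geometric
progression, and $x$ belongs to boundedly many $R^*$ of each size. Hence
$$\sum_{R\text{ heavy}}\big(\ell(R)^{-2}u(x)\big)^p\chi_{R^*}(x)
\le C\varepsilon^{-p}M(Vu\chi_{3Q})(x)^p.$$
Integration and the maximal theorem give (a).

(b) Let $H$ be the harmonic function in $5R$ with the same boundary values
as $u$. By Harnack's inequality, $H\ge c_0\sup_{R^*}H\ge c_0\gamma_R^*$ on
$R^*$. So \eqref{harn} follows from Lemma \ref{l1}(c). If $R$ is light, the
mean of $G^0_{5R}(Vu)$ over $4R$ is at most $C\varepsilon\gamma_R^*$, by
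\eqref{green}. Averaging \eqref{harn} over $4R$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $V$ satisfies $C(p)$, then Proposition \ref{p1} and Lemma \ref{l5} give
$\|Tf\|_p\le CA^{1/p'}\|f\|_p$.

Now suppose that $T$ is bounded on $L^p$. The constants below may depend on
its norm. By \eqref{test}, $V$ satisfies $S(p)$. Fix $Q$ and take
$\varepsilon=\varepsilon(n)$. The term $R=Q$ in \eqref{carl} is at most
$C\omega_Q$ by $S(p)$, and Lemma \ref{l6}(a) takes care of the heavy cubes.

Let $R$ be light. Multiply the inequality of Lemma \ref{l4} by $V$ and take
the $L^p(3R)$ norm. Since $T$ and $M$ are bounded on $L^p$,
$$\gamma_R^p\,\omega_R\le C\int_{R'}(Vu)^p.$$
Define $i(R)$ by $2^{i(R)}=\ell(R)/8$. For $y\in R'$ we have
$B(y,2^{i(R)})\subset R^*$. So Lemmas \ref{l1}(a) and \ref{l6}(b) give
$u(y)\le\gamma_R^*s_{i(R)}(y)\le C\gamma_Rs_{i(R)}(y)$. With
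$g=(Vu)^{p-1}\chi_{3Q}$ we obtain
$$\ell(R)^{2-n}\omega_R\gamma_R^{p-1}\le Cd_R,\qquad
d_R:=\frac1{|R|}\int_{R'}\kappa_{i(R)}\,g.$$
Therefore
\begin{equation}\label{light}
\sum_{R\text{ light}}\alpha_R\gamma_R^p\le C\sum_R|R|d_R^{p'}
\le C\Big\|\sum_Rd_R\chi_R\Big\|_{p'}^{p'}.
\end{equation}
We estimate the last norm by duality. If $y\in R'$, then
$R\subset B(y,\Lambda2^{i(R)})$ with $\Lambda=40\sqrt n$. For $f\ge0$, the
bounded overlap of the cubes $R'$ of each size and \eqref{low} give
\begin{align*}
\int f\sum_Rd_R\chi_R&=\int g\sum_R\av fR\,\kappa_{i(R)}\chi_{R'}
\le C\int g(y)\sum_k\kappa_k(y)\av f{B(y,\Lambda2^k)}\,dy\\
&\le C\int g\,T(Mf)\le C\|g\|_{p'}\|f\|_p.
\end{align*}
So \eqref{light} is at most $C\|g\|_{p'}^{p'}=C\omega_Q$, and $C(p)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) If $T$ maps $L^{p,1}$ boundedly to $L^p$, then $S(p)$ follows from
\eqref{test}. Conversely, $S(p)$ and H\"older's inequality give
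$\N g\le CM_{p'}g$. By Proposition \ref{p1},
\begin{equation}\label{bil}
\int g\,Tf\le C\int Mf\cdot M_{p'}g.
\end{equation}
The right side is at most
$C\|Mf\|_{p,1}\|M_{p'}g\|_{p',\infty}\le C\|f\|_{p,1}\|g\|_{p'}$. For
$1<q<p$ it is also at most $C\|f\|_q\|g\|_{q'}$.

For the commutator we use the conjugation method of \cite{CRW}. Let $b$ be
real with $\|b\|_{\mathbf{BMO}}=1$. For small $t>0$, the John-Nirenberg
inequality places $e^{\pm qtb}$ in the Muckenhoupt class $A_q$ and
$e^{\pm q'tb}$ in $A_{q'/p'}$. By \eqref{bil} and the weighted maximal
theorem, $e^{\pm tb}Te^{\mp tb}$ is bounded on $L^q$. The kernel of $T$ is
nonnegative, and
$$t|b(x)-b(y)|\le e^{t(b(x)-b(y))}+e^{-t(b(x)-b(y))}.$$
Hence $[b,T]$ is bounded on $L^q$.

\smallskip
(ii) Assume $S(p)$ and $p>n/2$. We verify $C(p)$, with a constant depending
only on $n$, $p$ and $\sup_P\beta_P$. As before, only the light cubes need
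attention, and we are free to choose $\varepsilon$ small.

Let $R$ be light and $\ell=\ell(R)$. Up to a null set, $R'$ is a union of
boundedly many cubes $P$ of side $\ell/16$, and these satisfy
$4P\subset R^*$. Since $u\le\gamma_R^*h_P$ on $P$, condition $S(p)$ gives
\begin{equation}\label{lp}
\int_{R'}(Vu)^p\le C\ell^{n-2p}(\gamma_R^*)^p.
\end{equation}
Fix $q$ with $\max(1,n/2)<q<p$. Interpolating between \eqref{lp} and the
definition of a light cube, we get
$\|Vu\|_{L^q(R')}\le C\varepsilon^\theta\ell^{n/q-2}\gamma_R^*$ for some
$\theta=\theta(p,q)>0$. By \eqref{green} and H\"older's inequality, on $4R$,
$$G^0_{5R}(Vu)\le C\ell^{2-n/q}\|Vu\|_{L^q(R')}
+C\ell^{2-n}\int_{5R\setminus R'}Vu
\le C(\varepsilon^\theta+\varepsilon)\gamma_R^*.$$
Choose $\varepsilon$ so small that \eqref{harn} yields
$u\ge c_0\gamma_R^*/2$ a.e. on $4R$. From this, $h_R\le1$ and \eqref{lp},
we obtain
\begin{equation}\label{two}
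\gamma_R^p\omega_R\le C\int_{3R}(Vu)^p,\qquad
\int_{4R}V^p\le C\ell(R)^{n-2p}.
\end{equation}
By \eqref{alpha} and the first inequality in \eqref{two},
$$\sum_{R\text{ light}}\alpha_R\gamma_R^p
\le C\int_{3Q}(Vu)^p\sum_{R\text{ light}}\beta_R^{p'-1}\chi_{3R}.$$
It remains to show that the inner sum is bounded. Given $x$ where it is
nonzero, let $R_0$ be a largest light cube with $x\in3R_0$. If $x\in3R$ and
$\ell(R)\le\ell(R_0)/8$, then $3R\subset4R_0$, and the second inequality in
\eqref{two} gives
$$\beta_R\le\ell(R)^{2p-n}\int_{4R_0}V^p
\le C\big(\ell(R)/\ell(R_0)\big)^{2p-n}.$$
Since $2p>n$, these cubes contribute a convergent geometric series. The
other cubes in the sum are bounded in number, and $S(p)$ applies to them.
This proves $C(p)$, and (ii) follows from Theorem \ref{t1} and its proof.

\smallskip
(iii) Let $d=n-2p$, so that $0\le d<n-2$. Choose a set $J$ of nonnegative
integers with $|\#(J\cap[0,k))-kd/n|\le1$ for all integers $k\ge0$. Let $Z$
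be the set of nonnegative integers whose binary digits vanish at all
positions outside $J$. Let $V$ be the characteristic function of
$Z^n+[0,1)^n$. For a dyadic cube $R$ with $\ell(R)\ge1$, either
$\int_RV=0$ or $\int_RV\sim\ell(R)^d$.

Since $d<n-2$, the Newtonian potential of $V$ is bounded. Jensen's
inequality in \eqref{sol} then gives $c\le h_Q\le1$ for all $Q$. Hence
$\omega_Q\sim\int_{3Q}V\le C\min(\ell(Q)^n,\ell(Q)^d)$, and $S(p)$ holds.

Now take $Q=[0,2^m)^n$. For $0\le k\le m$ there are at least $c2^{(m-k)d}$
cubes $R\subseteq Q$ of side $2^k$ with $\int_RV>0$. Each has
$\beta_R\sim1$ and $\alpha_R\sim2^{kd}$. So the left side of \eqref{carl} is
at least $cm2^{md}$, while $\omega_Q\le C2^{md}$. Thus $C(p)$ fails, and $T$
is unbounded on $L^p$ by Theorem \ref{t1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We mark the objects associated with $V+1$ by a tilde. The operator
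$\widetilde G=(L+1)^{-1}$ is bounded on $L^p$ and has range $D_p(L)$. By the
closed graph theorem, $L$ is separated if and only if
$\widetilde T=(V+1)\widetilde G$ is bounded on $L^p$. So the first assertion
is Theorem \ref{t1}.

Suppose that $\widetilde T$ is bounded and $\ell=\ell(Q)\le1$. Let $x\in3Q$
and $B=B(x,\ell/2)$. The resolvent identity and \eqref{green} give
$G_B1=\widetilde G_B(1+G_B1)\le C\widetilde G_B1$. By \eqref{ann},
$\ell^2h_Q(x)\le C\widetilde G\chi_{4Q}(x)$. Hence $\beta_Q\le C$.

Conversely, let $p>n/2$ and $\beta_Q\le C$ for $\ell(Q)\le1$. For these cubes
$\widetilde\beta_Q\le C$, since $\widetilde h_Q\le h_Q\le1$. If
$\ell=\ell(Q)\ge2$, divide $3Q$ into cubes $P$ of side $1/4$. Every point of
$4P$ is at distance at least $\ell/4$ from the complement of $4Q$. By
\eqref{ann} and $\widetilde G1\le1$, we have $\widetilde h_Q\le C\ell^{-2}$
on $4P$. Hence $\widetilde h_Q\le C\ell^{-2}\widetilde h_P$ on $P$, and
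$$\widetilde\omega_Q\le C\ell^{-2p}\sum_P\widetilde\omega_P\le C\ell^{n-2p}.$$
So $V+1$ satisfies $S(p)$, and Theorem \ref{t2}(ii) applies.
\end{proof}

\section{The converse of Shen's theorem}

The $B_p$ constant of $\lambda V$ does not depend on $\lambda$. We now ask
whether the corresponding uniformity of the operators
$$T_\lambda=\lambda V(-\Delta+\lambda V)^{-1},\qquad\lambda>0,$$
characterizes $B_p$. For small $p$ it does not.

\begin{theorem}\label{t3}
Let $1<p\le n/2$ and $V(x)=|x|^{-n/p}$. Then $V\notin B_p$, but
$\|T_\lambda f\|_p\le\|f\|_p$ for all $\lambda>0$.
\end{theorem}

\begin{proof}
Clearly $V\in L^1_{loc}\setminus L^p_{loc}$. Lemma \ref{l1}(d), applied to
$\lambda V$, gives $T_\lambda V\le V$. The function
$\psi=V^{p-1}=|x|^{-n/p'}$ is superharmonic, because $n/p'\le n-2$. Let
$\zeta$ be the lifetime of Brownian motion killed at rate $\lambda V$. By
optional stopping,
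$T_\lambda^*\psi(x)=\E_x[\psi(X_\zeta);\zeta<\infty]\le\psi(x)$ for
$x\ne0$. We conclude by Schur's test: for $f\ge0$,
$$\int(T_\lambda f)^p\le\int(T_\lambda V)^{p-1}T_\lambda(f^p/\psi)
\le\int\frac{f^p}\psi\,T_\lambda^*\psi\le\int f^p.\qedhere$$
\end{proof}

For $p>n/2$ the converse is true. We need an inequality of Maz'ya
\cite{MA}: if $1<p<\infty$, $\delta>0$, and $0\le w\in W^{2,p}(\R^n)$ has
compact support, then
\begin{equation}\label{maz}
\Big\|\frac{|\nabla w|^2}{w+\delta}\Big\|_p\le C(n,p)\|\nabla^2w\|_p.
\end{equation}
For smooth $w$ it follows from H\"older's inequality and the identity
$$\int|\partial_iw|^{2p}(w+\delta)^{-p}
=\frac{2p-1}{p-1}\int|\partial_iw|^{2p-2}(w+\delta)^{1-p}\,\partial_i^2w.$$
The general case follows by mollification.

\begin{theorem}\label{t4}
Let $\max(1,n/2)<p<\infty$, and let $0\le V\in L^1_{loc}$ be non-zero. Then
$$\sup_{\lambda>0}\|T_\lambda\|_{L^p\to L^p}<\infty
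\qquad\text{if and only if}\qquad V\in B_p.$$
\end{theorem}

\begin{proof}
Write $V(E)=\int_EV$. The ``if'' part is Theorem \ref{tA} with control of
the constant. We derive it from Theorem \ref{t2}, using a weighted mean
value inequality as in \cite{AB}. A non-zero weight in $B_p$ is doubling and
belongs to some class $A_s$ (see \cite[Chapter V]{ST}). Let $D=\frac72Q$.
Testing $\Delta h_Q=Vh_Q$ against a cutoff function gives
$\int_DVh_Q\le C\ell(Q)^{n-2}$. The mean value inequality for nonnegative
subharmonic functions holds, up to a constant, with any positive exponent.
Hence
$$\sup_{3Q}h_Q\le C\av{h_Q^{1/s}}D^{\,s}\le\frac C{V(D)}\int_DVh_Q
\le\frac{C\ell(Q)^{n-2}}{V(D)}.$$
Since $\|V\|_{L^p(3Q)}\le C\ell(Q)^{n/p-n}V(D)$, we get $\beta_Q\le C$. The
constant depends only on $n$, $p$ and the $B_p$ constant of $V$. So Theorem
\ref{t2}(ii) bounds $T_\lambda$ uniformly.

Now assume that the $T_\lambda$ are uniformly bounded on $L^p$. This
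hypothesis is preserved, with the same bound, by translations and dilations
of $V$. So it suffices to prove, for the unit ball $B$ and with $C$
depending only on $n$, $p$ and that bound,
\begin{equation}\label{goal}
\|V\|_{L^p(B)}\le CV(2B),\qquad V(4B)\le CV(2B).
\end{equation}

Step 1. Let $W=\lambda V$, and let $u=G_{8B}\chi_B$ be formed with the
potential $W$. Then $0\le u\le32$ and
$\|Wu\|_{L^p(8B)}\le\|T_\lambda\chi_B\|_p\le C$. As in Lemma \ref{l1}(c),
$u=G^0_{8B}(\chi_B-Wu)$ a.e. So $\|u\|_{W^{2,p}(8B)}\le C$ and
$\Delta u=Wu-\chi_B$. We use the continuous version of $u$.

Let $a\in\{2,5\}$. By the maximum principle,
$u\ge G^0_{aB}\chi_B-G^0_{aB}(Wu)$ on $aB$. The first term is bounded below
by a positive constant on $(a-1)B$. For $\max(1,n/2)<q<p$, the second is at
most $C\|Wu\|_{L^q(aB)}\le C\|Wu\|_{L^1(aB)}^\theta$ with $\theta>0$. Hence
there are $\eta,c_1>0$, independent of $\lambda$, such that
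\begin{equation}\label{imp}
\int_{aB}Wu\le\eta\quad\Longrightarrow\quad u\ge c_1\ \text{ on }(a-1)B.
\end{equation}
If $32\lambda V(2B)\le\eta$, then \eqref{imp} gives $u\ge c_1$ on $B$, and
so $\lambda\|V\|_{L^p(B)}\le C$. This proves the first inequality in
\eqref{goal}.

Step 2. Let $J$ be the interval of those $\lambda>0$ for which
$$32\lambda V(2B)\le\eta<c_1\lambda V(4B).$$
For $\lambda\in J$, the two cases of \eqref{imp} show that
\begin{equation}\label{mass}
u\ge c_1\ \text{ on }B,\qquad\int_{5B}Wu>\eta.
\end{equation}
Take a smooth $\phi$ supported in $6B$, with $0\le\phi\le1$ and $\phi=1$ on
$5B$. For $0<\delta<1$ put
$\Phi(t)=\int_0^t\log\frac{33}{r+\delta}\,dr$. Integrating $\Delta\Phi(u)$
against $\phi$, we find
$$\int\phi\,Wu\log\frac{33}{u+\delta}
=\int_B\log\frac{33}{u+\delta}+\int\phi\,\frac{|\nabla u|^2}{u+\delta}
+\int\Phi(u)\Delta\phi.$$
The first term on the right is bounded by \eqref{mass}. The second is
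bounded by \eqref{maz}, applied to $u$ times a nonnegative cutoff which is
$1$ on $6B$. The third is bounded because $0\le\Phi(u)\le C$. Letting
$\delta\to0$, we obtain
\begin{equation}\label{ent}
\int_{5B}Wu\log\frac{33}u\le C.
\end{equation}

Step 3. By \eqref{ent}, we can fix $\rho>0$, independent of $\lambda\in J$,
such that the integral of $Wu$ over $5B\cap\{u<\rho\}$ is at most $\eta/4$.
For $0<\sigma<1$,
$$\int_{5B\cap\{W<\sigma\}}Wu\le C\sigma,\qquad
\int_{5B\cap\{u\ge\rho,\ W>1/\sigma\}}Wu
\le\Big(\frac\sigma\rho\Big)^{p-1}\int_{5B}(Wu)^p.$$
Fix $\sigma$ so that both are at most $\eta/4$, and put
$$E_\lambda=\{x\in5B:\ \sigma\le\lambda V(x)\le1/\sigma\}.$$
By \eqref{mass}, $\int_{E_\lambda}Wu\ge\eta/4$. H\"older's inequality then
gives $|E_\lambda|\ge c$ for every $\lambda\in J$. By Fubini's theorem,
$$c\int_J\frac{d\lambda}\lambda\le\int_0^\infty|E_\lambda|\,
\frac{d\lambda}\lambda\le2|5B|\log\frac1\sigma.$$
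In view of the definition of $J$, this is the second inequality in
\eqref{goal}.
\end{proof}

\end{document}
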